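\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\TE}{\mathcal{T}^*\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Integrability of evolution systems is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm decides whether a polynomial system of evolution
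equations in one space variable has a higher symmetry, a higher conservation
law, or an infinite hierarchy of them. We also prove that no finite number of
higher symmetries implies integrability, even if this number may depend on the
number of components and on the order. This refutes every such weakening of a
conjecture of Fokas. Both results come from one-parameter families of
Hamiltonian systems whose symmetries and conservation laws of all orders are
found by the symbol method for the horizontal cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Let
\begin{equation*}
u^i_t=f^i(u,u_x,u_{xx},\dotsc),\qquad i=1,\dots,m,
\tag{$*$}
\end{equation*}
be a system of evolution equations with polynomial right-hand sides. Its
symmetries are the differential functions that solve the linearized system,
and its conservation laws are its horizontal cohomology classes of degree one.
The system is called \emph{integrable} if it has infinitely many higher
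symmetries, linearly independent modulo the point ones
\cite{Fokas,MSS,Olver}. Symmetries and conservation laws of a prescribed order
are routinely found by computer (see, e.g., \cite{GH}), while a description in
all orders has so far needed a separate argument for each class of equations
(see \cite{Shev} for a recent instance). Hence two basic questions. Is there an
algorithm that tests \thetag{$*$} for integrability? Does a sufficiently large
finite number of higher symmetries guarantee an infinite one?

The second question goes back to Fokas \cite{Fokas}, who conjectured that $m$
symmetries suffice for a system with $m$ components. Sanders and Wang
\cite{SW} proved this for homogeneous scalar equations of positive weight.
Bakirov \cite{Bak} proposed a two-component system with only one higher
symmetry. His claim was proved by Beukers, Sanders, and Wang \cite{BSW}, and
Sergyeyev \cite{Serg} extended it to symmetries depending on $x$ and $t$. Van
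der Kamp and Sanders \cite{KS1,KS2} then disproved the conjecture by a
two-component system with exactly two higher symmetries. These examples leave
open whether some larger number, depending on $m$ and on the order of the
system, would do. As for the first question, the undecidability results known
to us concern other problems: power series solutions \cite{DL}, membership in
differential ideals \cite{Umir}, and integrability by quadratures of
mechanical systems given by transcendental expressions \cite{CD}.

We answer both questions in the negative. For any recursively enumerable
relation $R\subset\N\times\N$ we construct a one-parameter family of
polynomial Hamiltonian systems, of fixed order and with a fixed number of
components, with the following property. For the $j$-th value of the parameter
in an explicit sequence, the higher symmetries and the higher conservation laws
have bases indexed by the set $\{k\mid(j,k)\in R\}$ (Theorem~\ref{thm:main}).
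Here symmetries and conserved densities are arbitrary smooth functions of
arbitrary order, and may depend on $x$ and $t$.

The method is that of Verbovetsky \cite{Verb}. One filters the module of
coefficients of a horizontal complex so that the graded differential becomes
linear over the functions, and the cohomology is then found algebraically. For
an evolution equation the graded differential is the multiplication by a
polynomial $G$ made from the symbol of the equation, and in
\cite[Section~3.2]{Verb} vanishing theorems are derived from $G\ne0$. We use
this injectivity to determine the form of all symmetries, and we use the
cokernel of $G$ to prescribe which of them exist. Each nonlinear term of our
systems represents an element of this cokernel. It imposes on the symbol of a
symmetry a functional equation along a factor of $G$, and a suitable choice of
the linear part makes these equations run a counter machine.

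Divisibility conditions of this kind are familiar from the symbolic method of
Gel'fand and Dikii \cite{GD}, as applied to triangular systems in
\cite{BSW,KS1,KS2}. Lemma~\ref{lem:anchor} is an elementary relative of the
nondegeneracy of dispersion laws in the sense of Zakharov and Schulman
\cite{ZS}. Storing counters in the exponents of primes is due to Minsky
\cite{Minsky} (see also \cite{Conway}), and keeping a record of the
computation is a device of Bennett \cite{Bennett}. Functional equations of the
type we use were attached to the Collatz map by Berg and Meinardus \cite{BM}.

Section~\ref{sec:calc} fixes the notation and contains the symbol argument. In
Section~\ref{sec:tri} we find all symmetries and conservation laws for a class
of triangular systems. Section~\ref{sec:func} encodes counter machines in such
systems. The main theorem and its consequences are in Section~\ref{sec:appl}.

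\section{Calculus on evolution equations}\label{sec:calc}

\subsection{Symmetries and conservation laws}\label{subsec:sym}
Details on the material of this subsection can be found in
\cite{Olver,Verb,Vin}. The infinite prolongation of a system $\E$ of the form
\thetag{$*$} has coordinates $x$, $t$, $u^i_k$, where $u^i_k$ stands for
$\partial^ku^i/\partial x^k$. Let $\F$ be the algebra of smooth functions of
finitely many coordinates, $D$ and $D_t$ the total derivatives in $x$ and $t$,
and $\ell_f$ the linearization of $f$.

A \emph{symmetry} is a vector $\Phi\in\F^m$ with $D_t\Phi=\ell_f\Phi$. It is a
\emph{point} symmetry if $\Phi^i=\eta^i-Xu^i_1-Tf^i$ for some functions
$\eta^i$, $X$, $T$ of $x,t,u$. The space of \emph{higher symmetries} is the
quotient of the space of symmetries by the point ones. A conservation law is
represented by a density $\rho\in\F$ with $D_t\rho\in D\F$. The two-line
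theorem (\cite{Vin}, \cite[Section~3.1]{Verb}) leads to the usual description
of conservation laws: the variational derivative $\rho\mapsto\delta\rho/\delta
u$ embeds them in $\ker(D_t+\ell_f^*)$.

The \emph{cotangent equation} $\TE$ (the $\ell^*$-covering of \cite{KKV}) is
the system
\[u_t=f,\qquad v_t=-\ell_f^*v.\]
It is Hamiltonian for the canonical bracket, with the density $\sum_iv_if^i$.
Thus
\begin{equation}\label{eq:noether}
\rho\longmapsto(\delta\rho/\delta v,\,-\delta\rho/\delta u)
\end{equation}
embeds its conservation laws in its symmetries and takes Poisson brackets to
commutators, up to sign. The space of \emph{higher conservation laws} is the
quotient by those laws that \eqref{eq:noether} takes to point symmetries. If
$\Phi$ is a symmetry of $\E$, then $\sum_iv_i\Phi^i$ is a conserved density of
$\TE$.

\subsection{The filtration by order}
We write an $r$-linear operator in total $x$-derivatives as a polynomial
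$K\in\F[\xi_1,\dots,\xi_r]$, where $\xi_j$ differentiates the $j$-th argument.
The derivations $D$ and $D_t$ act on the coefficients of $K$. Given real
polynomials $\omega,\omega_1,\dots,\omega_r$ in one variable, of degree at
least $2$, put
\begin{equation}\label{eq:L}
\LL=D_t+\omega_1(\xi_1)+\dots+\omega_r(\xi_r)-\omega(D+\xi_1+\dots+\xi_r).
\end{equation}

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item If $\omega$ and $\omega_1$ have different leading terms, then $\LL$
raises the degree in $\xi_1$ of every nonzero $K$ by exactly
$\max(\deg\omega,\deg\omega_1)$. In particular, $\LL$ is injective.
\item Let $r=1$, $\omega_1=\omega$, and $\LL K=0$. Then the coefficients of
$K$ depend only on $x,t$, are polynomial in $x$, and
\begin{equation}\label{eq:comm}
\partial_tK=\sum_{l\ge1}\frac1{l!}\,\omega^{(l)}(\xi_1)\,\partial_x^lK.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
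(1) As a polynomial in $\xi_1$ with operator coefficients, $\LL$ has the
stated degree, and its leading coefficient is a nonzero real number.

(2) Let $K=\sum_{j\le k}\kappa_j\xi_1^j$ and $N=\deg\omega$. The equation reads
$D_tK=\sum_{l\ge1}\omega^{(l)}(\xi_1)D^lK/l!$. Since $N\ge2$, its coefficient
of $\xi_1^{j+N-1}$ expresses $D\kappa_j$ linearly in terms of the
$\kappa_{j'}$ with $j'>j$ and their total derivatives. If $D\kappa$ depends
only on $x,t$, then so does $\kappa$. By descending induction all $\kappa_j$
depend only on $x,t$, which gives \eqref{eq:comm}. Moreover,
$\partial_x\kappa_k=0$, so $\partial_xK$ is a solution of smaller degree.
Hence $\partial_x^{k+1}K=0$.
\end{proof}

\section{Triangular systems}\label{sec:tri}

\subsection{The form of a symmetry}
Let the set of indices $i$ be split into a set $U$ of \emph{upper} and a set
$L$ of \emph{lower} indices. To each $i$ assign a real polynomial $\omega_i$ of
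degree at least $2$, its \emph{dispersion}, and assume that the leading terms
of the dispersions are pairwise distinct. For $A\subset U$ put
$\xi_A=\sum_{a\in A}\xi_a$. For a polynomial $K$ in the variables $\xi_a$,
$a\in A$, let $K[u^A]$ be the multilinear expression obtained by replacing
each monomial $\prod_{a\in A}\xi_a^{k_a}$ with $\prod_{a\in A}u^a_{k_a}$.

An \emph{interaction} is a quadruple $(p,A,B,C)$, where $p\in L$, $A\subset U$,
$|A|\ge2$, and $B$, $C$ are real polynomials such that $C$ is nonconstant and
\[BC=G_{p,A}:=\omega_p(\xi_A)-\sum_{a\in A}\omega_a(\xi_a).\]
A finite set of interactions with distinct pairs $(p,A)$ defines the
\emph{triangular system}
\begin{equation}\label{eq:tri}
u^a_t=\omega_a(D)u^a\quad(a\in U),\qquad
u^p_t=\omega_p(D)u^p+\sum B[u^A]\quad(p\in L),
\end{equation}
where the sum is over the interactions with lower index $p$.

A tuple $Q=(Q_i)$ of real polynomials in one variable is called
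\emph{admissible} if for every interaction there is a polynomial $K_{p,A}$ with
\begin{equation}\label{eq:adm}
Q_p(\xi_A)-\sum_{a\in A}Q_a(\xi_a)=CK_{p,A}.
\end{equation}
For an admissible $Q$ put
\[\Phi_Q^a=Q_a(D)u^a,\qquad\Phi_Q^p=Q_p(D)u^p+\sum K_{p,A}[u^A].\]

\begin{example}\label{exmp:point}
The tuples $Q_i=\xi$ and $Q_i=\omega_i$ are admissible and give the
translations in $x$ and $t$. An admissible tuple of constants gives a scaling
of the fields.
\end{example}

By a \emph{shift} we mean a vector $\Phi$ with $\Phi^a=0$ and
$\Phi^p=\varphi_p(x,t)$, where
$\partial_t\varphi_p=\omega_p(\partial_x)\varphi_p$. Shifts are point
symmetries. Call an upper index $a$ \emph{exposed} if it occurs in an
interaction $(p,A,B,C)$ such that, for every other interaction
$(p,A',B',C')$ with the same $p$, the set $A\setminus\{a\}$ cannot be obtained
from $A'$ by deleting at most one element.

\begin{proposition}\label{prop:form}
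The vectors $\Phi_Q$ are symmetries of \eqref{eq:tri}. Assume that
\begin{enumerate}
\item[(a)] all upper indices are exposed;
\item[(b)] if the tuples $(\sigma_i)$ and $(\omega_i'\sigma_i)$ are both
admissible, then all $\sigma_i$ vanish.
\end{enumerate}
Then every symmetry of \eqref{eq:tri} is, in a unique way, the sum of some
$\Phi_Q$ and a shift.
\end{proposition}

\begin{proof}
The equations for a symmetry are
\begin{equation}\label{eq:det}
(D_t-\omega_a(D))\Phi^a=0,\qquad
(D_t-\omega_p(D))\Phi^p=\sum\sum_{a\in A}B[u^A]\big|_{u^a\to\Phi^a}.
\end{equation}
For $\Psi\in\F$ put $d_i\Psi=\sum_k(\partial\Psi/\partial u^i_k)\,\xi^k$. In
an iterated derivative we use a new variable $\xi$ each time. We have
$d_iD\Psi=(D+\xi)d_i\Psi$. We also have
$d_iD_t\Psi=(D_t+\omega_i(\xi))d_i\Psi$ in two cases: when $i$ is lower, since
$u^i$ then occurs only in its own equation, and when $\Psi$ involves only upper
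fields. In these cases $d_i$ and its iterates turn $D_t-\omega(D)$ into an
operator of the form \eqref{eq:L}.

\emph{Step 1: the linear part.} Apply $d_p$, $p\in L$, to the first equation
in \eqref{eq:det}. By Lemma~\ref{lem:symbol}(1), $\Phi^a$ involves only upper
fields. Now apply $d_b$, $b\in U$. The lemma gives $d_b\Phi^a=0$ for $b\ne a$
and shows that $Q_a=d_a\Phi^a$ has coefficients depending only on $x,t$. So
\[\Phi^a=Q_a(x,t,D)u^a+\varphi_a(x,t).\]
The right-hand side of the second equation therefore involves no lower fields.
The same argument yields $\Phi^p=Q_p(x,t,D)u^p+\Psi^p$, where $\Psi^p$ involves
only upper fields. All $Q_i$ are polynomial in $x$ and satisfy \eqref{eq:comm}
with $\omega=\omega_i$. The remaining equation is
\begin{equation}\label{eq:psi}
(D_t-\omega_p(D))\Psi^p=
\sum\Bigl(\sum_{a\in A}B[u^A]\big|_{u^a\to\Phi^a}-Q_p(x,t,D)B[u^A]\Bigr).
\end{equation}
Its right-hand side is affine in the derivatives of each upper field. Thus
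$\LL(d_ad_a\Psi^p)=0$, and so $d_ad_a\Psi^p=0$ for all $a\in U$. Consequently,
\[\Psi^p=\varphi_p(x,t)+\sum_{\emptyset\ne S\subset U}K_S[u^S],\]
where the coefficients of $K_S$ depend only on $x,t$. Equation \eqref{eq:psi}
splits according to $S$, and the left-hand side of its $S$-component is
$(\LL K_S)[u^S]$, with $\LL$ injective. The component with $S=\emptyset$ says
that the $\varphi_p$ form a shift.

\emph{Step 2: the functions $\varphi_a$ vanish.} Choose an interaction
$(p,A,B,C)$ that exposes $a$, put $S=A\setminus\{a\}$, and pick $b\in S$. The
$S$-component of \eqref{eq:psi} is
\[\LL K_S=B\big|_{\xi_a=\partial_x}\,\varphi_a.\]
As a polynomial in $\xi_b$, $G_{p,A}$ has degree
$N=\max(\deg\omega_p,\deg\omega_b)$ and a constant leading coefficient. Hence
its factors $B$ and $C$ have constant leading coefficients as well. Since $C$
is nonconstant, it has positive degree in $\xi_b$, so $B$ has degree less than
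$N$. Lemma~\ref{lem:symbol}(1) forces $K_S=0$. The leading coefficient on the
right then gives $\varphi_a=0$.

\emph{Step 3: constant coefficients.} Suppose that the $Q_i$ do not depend on
$x,t$. If $S$ is not the set $A$ of an interaction with lower index $p$, then
$\LL K_S=0$ and $K_S=0$. For an interaction we get
\[\LL K_A=-B\Bigl(Q_p(\xi_A)-\sum_{a\in A}Q_a(\xi_a)\Bigr).\]
Then $\LL\partial_xK_A=\LL\partial_tK_A=0$, so $K_A$ has constant coefficients
and $\LL K_A=-BCK_A$. The equation thus becomes \eqref{eq:adm}. Therefore $Q$
is admissible and $\Phi-\Phi_Q$ is a shift. Read backwards, this computation
shows that every $\Phi_Q$ is a symmetry.

\emph{Step 4: the general case.} Let $n$ be the largest degree in $x$ among the
$Q_i$. If no $Q_i$ depends on $x$, then none depends on $t$ by
\eqref{eq:comm}, and Step~3 applies. Suppose that $n\ge1$ and put
$\sigma_i=\partial_x^nQ_i$. By \eqref{eq:comm}, the $\sigma_i$ have constant
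coefficients and $\partial_t\partial_x^{n-1}Q_i=\omega_i'\sigma_i$. The system
is autonomous, so $\partial_x^n\Phi$ and $\partial_t\partial_x^{n-1}\Phi$ are
symmetries. By Step~3 the tuples $(\sigma_i)$ and $(\omega_i'\sigma_i)$ are
admissible. This contradicts~(b).
\end{proof}

\begin{remark}
For the linear part of \eqref{eq:tri}, the group $\coker(D_t-\ell_f)$ is the
first horizontal cohomology with coefficients in vertical vector fields
\cite[Section~3.1]{Verb}. The term $B[u^A]$ represents a class in it, which
corresponds to the residue of $B$ modulo $G_{p,A}$. The annihilator of this
residue is the ideal $(C)$. So \eqref{eq:adm} says that a symmetry of the
linear part fixes the class.
\end{remark}

\subsection{Networks}

\begin{definition}\label{def:net}
A \emph{network} is a triangular system together with a subset $Z\subset U$
and an index $y\in L$ such that the following holds.
\begin{enumerate}
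\item All dispersions have even degree at least $4$ and positive leading
coefficient. All dispersions and all the polynomials $C$ vanish at the origin.
\item The only interaction with lower index $y$ is $(y,Z,1,G_{y,Z})$. Here
$|Z|\ge4$, and the $\omega_z$, $z\in Z$, are not all of the same degree. Every
other interaction has $|A|=2$.
\item Call an interaction $(p,\{z,b\},B,\xi_z-\xi_b)$ a \emph{tie} of $p$ to
$b$ if $\deg\omega_p>\deg\omega_b$, $z\in Z$, and $z$ occurs in no other
interaction except that of $y$. There is at least one tie, and every index
outside $Z\cup\{y\}$ occurs in a tie.
\end{enumerate}
We denote by $\Sol$ the space of admissible tuples such that $Q_i(0)=0$ for all
$i$ and $Q_z=0$ for all $z\in Z$.
\end{definition}

The purpose of the interaction of $y$ is to forbid higher symmetries of the
fields $u^z$. Let $\Sigma\subset\mathbb{C}^Z$ be the hypersurface
$G_{y,Z}=0$. We shall use two properties of it.

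First, any three coordinates $\xi_z$ take arbitrary values on $\Sigma$. Indeed,
$G_{y,Z}$ has positive degree and a constant leading coefficient in a fourth
coordinate. Second, the sum $\xi_Z$ takes an arbitrary value $\zeta$ on
$\Sigma$. Indeed, put $\xi_{z_1}=w$, $\xi_{z_2}=\zeta-w$, and let the other
coordinates vanish. Then $G_{y,Z}$ is a nonconstant polynomial in $w$, by
Definition~\ref{def:net}(1).

\begin{lemma}\label{lem:anchor}
For a network the following holds.
\begin{enumerate}
\item Every admissible tuple has the form
$Q_i=\alpha\omega_i+\beta\xi+\kappa_i+S_i$, where $\alpha,\beta\in\R$,
$(\kappa_i)$ is an admissible tuple of constants, and $S\in\Sol$. Moreover,
$S_y=0$ for all $S\in\Sol$.
\item Condition \textup{(b)} of Proposition~\ref{prop:form} is satisfied.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiate \eqref{eq:adm} for the interaction of $y$ with respect to
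$\xi_z$. On $\Sigma$ we obtain
\[Q_y'(\xi_Z)-Q_z'(\xi_z)=
K_{y,Z}\cdot\bigl(\omega_y'(\xi_Z)-\omega_z'(\xi_z)\bigr),\qquad z\in Z.\]
So the points $P_z(\xi_z)=(\omega_z'(\xi_z),Q_z'(\xi_z))$ lie on one line. By
the first property of $\Sigma$, any three points $P_z(\xi_z)$ with distinct
indices are collinear, whatever the values of the $\xi_z$. Fix two real points
$P_{z_1}(\xi_{z_1})$ and $P_{z_2}(\xi_{z_2})$ with different abscissas. The
line through them contains the curves $P_z$ for all $z\ne z_1,z_2$. Using two
of these curves in the same way, we see that it contains $P_{z_1}$ and
$P_{z_2}$ too. Thus $Q_z'=\alpha\omega_z'+\beta$ for all $z\in Z$.

Subtract $\alpha\omega_i+\beta\xi$ from $Q_i$. Since every $C$ vanishes at the
origin, the constant terms form an admissible tuple, and we subtract it too.
What remains lies in $\Sol$. Finally, if $S_z=0$ for all $z\in Z$, then
$S_y(\xi_Z)=0$ on $\Sigma$, and $S_y=0$ by the second property of $\Sigma$.

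(2) By (1), for $z\in Z$ we have
\[\sigma_z=\alpha\omega_z+\beta\xi+\kappa_z,\qquad
\omega_z'\sigma_z=\tilde\alpha\omega_z+\tilde\beta\xi+\tilde\kappa_z.\]
Comparison of degrees gives $\alpha=0$, and comparison of leading coefficients
gives $\tilde\alpha=\beta\deg\omega_z$. The degrees are not all equal, so
$\beta=\tilde\alpha=0$. Then $\kappa_z\omega_z'$ has degree at most $1$, so
$\kappa_z=0$. Thus $\sigma_z=0$ for $z\in Z$, and $\sigma_y=0$ as above. A tie
of $p$ to $b$ now gives
\[\sigma_p(2s)=\sigma_b(s),\qquad
\omega_p'(2s)\sigma_p(2s)=\omega_b'(s)\sigma_b(s).\]
Since $\deg\omega_p>\deg\omega_b$, we get $\sigma_b=\sigma_p=0$.
\end{proof}

\subsection{The cotangent equation of a network}

\begin{theorem}\label{thm:net}
Let $\E$ be a network. For $Q\in\Sol$ put $\rho_Q=\sum_iv_i\Phi_Q^i$.
\begin{enumerate}
\item The map $Q\mapsto\rho_Q$ is an isomorphism of $\Sol$ onto the space of
higher conservation laws of $\TE$. Its composition with \eqref{eq:noether} is
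an isomorphism onto the space of higher symmetries of $\TE$.
\item The conservation laws $\rho_Q$ are in involution, and the corresponding
symmetries commute.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\TE$ is triangular. Give the field $v_i$ the index $i^*$.
Its dispersion is $\omega_{i^*}(\xi)=-\omega_i(-\xi)$, which has a negative
leading coefficient, so all leading terms remain distinct. The index $p^*$ is
upper for $p\in L$, and $a^*$ is lower for $a\in U$. An interaction
$(p,A,B,C)$ of $\E$ is retained in $\TE$, and for each $a\in A$ it produces
one more interaction
\[\bigl(a^*,\ \{p^*\}\cup A\setminus\{a\},\ -B,\ -C\bigr).\]
Here the variables are related by $\xi_{p^*}=-\xi_A$. Under this substitution
the polynomial $G$ of the new interaction equals $G_{p,A}$.

Next we find the admissible tuples $(Q_i,Q_{i^*})$ of $\TE$. The old
interactions say that $(Q_i)$ is admissible for $\E$. The new ones say that
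\[Q_{a^*}(-\xi_a)\equiv Q_{p^*}(-\xi_A)+\sum_{b\in A\setminus\{a\}}Q_b(\xi_b)
\pmod C.\]
In terms of $R_i(\xi)=Q_i(\xi)+Q_{i^*}(-\xi)$ this is equivalent to
$R_a(\xi_a)\equiv R_p(\xi_A)\pmod C$. By the two properties of $\Sigma$, the
polynomials $R_z$, $z\in Z$, and $R_y$ are equal to one constant $r$. The ties
then give $R_i=r$ for all $i$. Hence the admissible tuples of $\TE$ are exactly
\begin{equation}\label{eq:lift}
\bigl(Q_i(\xi),\ r-Q_i(-\xi)\bigr),\qquad
Q\text{ admissible for }\E,\quad r\in\R.
\end{equation}

We check the hypotheses of Proposition~\ref{prop:form} for $\TE$. In (b),
Lemma~\ref{lem:anchor}(2) gives $\sigma_i=0$. Then by \eqref{eq:lift} both
$\sigma_{i^*}$ and $\omega_{i^*}'\sigma_{i^*}$ are constants, so
$\sigma_{i^*}=0$. As for (a), an index in $Z$ is exposed by the interaction of
$y$, and an index in $U\setminus Z$ by a tie. For $p\in L\setminus\{y\}$, take
a tie with indices $p,z,b$. The lower index $z^*$ has exactly two
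interactions. Their sets are $\{p^*,b\}$ and $\{y^*\}\cup Z\setminus\{z\}$, of
sizes $2$ and at least $4$. These expose $p^*$ and $y^*$.

For $Q\in\Sol$ let $\tilde\Phi_Q$ be the symmetry of $\TE$ given by the tuple
\eqref{eq:lift} with $r=0$. By Proposition~\ref{prop:form},
Lemma~\ref{lem:anchor}(1), and Example~\ref{exmp:point}, every symmetry of
$\TE$ is the sum of a point symmetry and some $\tilde\Phi_Q$. Suppose that
$\tilde\Phi_Q$ is itself a point symmetry. Its component along $u^z$, $z\in Z$,
vanishes, and so $X=T=0$ in the notation of Section~\ref{subsec:sym}. Then all
$Q_i$ are constants, and $Q=0$.

By Proposition~\ref{prop:form}, a symmetry of $\TE$ that vanishes at $u=v=0$ is
determined by its linear part. The image of $\rho_Q$ under \eqref{eq:noether}
vanishes there and has the linear part $(Q_i(D)u^i,-Q_i(-D)v_i)$, so it equals
$\tilde\Phi_Q$. Since \eqref{eq:noether} is injective, this proves (1). The
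commutator of two symmetries $\tilde\Phi_Q$ vanishes at $u=v=0$ and has zero
linear part, so it is zero. This proves (2).
\end{proof}

\section{Functional equations and counter machines}\label{sec:func}

\subsection{Realization by networks}
Let $\epsilon$ be a primitive cube root of unity. Consider a finite system of
equations for real polynomials $f_1,\dots,f_n$ without constant terms, each
equation being of one of the two forms
\begin{gather}
\sum_jn_jf_{i_j}(c_js^{m_j})=0,\qquad
n_j\in\mathbb{Z},\quad c_j\in\Q\setminus\{0\},\quad m_j\ge1,\label{eq:lin}\\
f_i(s)+f_i(\epsilon s)+f_i(\epsilon^2s)=0.\label{eq:three}
\end{gather}
Equation \eqref{eq:three} says that no exponent occurring in $f_i$ is divisible
by $3$. The analogous condition for $2$ is $f_i(s)+f_i(-s)=0$, which is of the
form \eqref{eq:lin}.

\begin{proposition}\label{prop:real}
From such a system one can effectively construct a network with rational
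coefficients and with upper indices $1,\dots,n$ among others, such that
$Q\mapsto(Q_1,\dots,Q_n)$ is an isomorphism of $\Sol$ onto the space of
solutions. If some of the $c_j$ are replaced by a parameter $c\ge2$, then the
coefficients of the network lie in $\Q[c]$, while its number of components and
its order do not depend on $c$.
\end{proposition}

\begin{proof}
We add indices and interactions step by step. Throughout, we consider
admissible tuples without constant terms and with $Q_z=0$ for $z\in Z$. In an
interaction we specify only $C$, and we put $B=G_{p,A}/C$. At each step $N$
denotes a multiple of $6$ exceeding the degrees of all dispersions introduced
before that step.

Start with upper indices $1,\dots,n$ and $o$, with dispersions
$s^6,s^{12},\dotsc$, and put $o$ into $Z$. Thus $Q_o=0$, and $Q_i=f_i$ are free
for $1\le i\le n$.

\emph{Ties.} Let $b$ be upper, and let $p$ be a new lower index with
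$\omega_p=\lambda s^N$, $\lambda>0$. Add a new index $z\in Z$ with
$\omega_z(s)=\omega_p(2s)-\omega_b(s)$. Then $\xi_z-\xi_b$ divides
$G_{p,\{z,b\}}$, and we add the corresponding tie. It imposes
$Q_p(2s)=Q_b(s)$, which just determines $Q_p$. The leading term of $\omega_z$
is $2^N\lambda s^N$.

\emph{Substitutions.} Let $a,b$ be upper indices and $\gamma=\kappa s^k$, where
$\kappa\ne0$, $k\ge1$, and $|\kappa|\notin\{1/2,1\}$ if $k=1$. Add a lower
index $p$ with $\omega_p=s^N$ and tie it to $b$. Add an upper index $g$ with
\[\omega_g(s)=\omega_p(2\gamma(s))-\omega_a(2\gamma(s)-s),\]
and the interaction with lower index $p$, set $\{g,a\}$, and
$C=\xi_g+\xi_a-2\gamma(\xi_g)$. By the choice of $\omega_g$, this $C$ divides
$G_{p,\{g,a\}}$. The only new condition is
\begin{equation}\label{eq:step}
Q_g(s)=Q_b(\gamma(s))-Q_a(2\gamma(s)-s),
\end{equation}
which determines $Q_g$. The three new leading terms $s^N$, $2^Ns^N$, and
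$(2\kappa)^Ns^{kN}$ differ from each other and from the old ones.

With $a=o$, formula \eqref{eq:step} produces $Q_b(\kappa s^k)$. The four
excluded dilations are compositions of the dilations by $\kappa/3$ and by $3$.
If $Q_b(s)=f(s/2)$ and $Q_a(s)=h(s/3)$, then \eqref{eq:step} with $\gamma=2s$
produces $f-h$. So for any left-hand side of \eqref{eq:lin} we can create an
upper index $g$ such that $Q_g$ equals it. Putting $g$ into $Z$ imposes the
equation.

\emph{Equations \eqref{eq:three}.} Create an upper index $b$ with
$Q_b(s)=-f_i(-2s)$. Add upper indices $a,a'$ and a lower index $p$ with
dispersions $s^N$, $2s^N$, and $3s^N$, and tie $p$ to $b$. Then
$Q_p(s)=-f_i(-s)$, and the four new leading terms are distinct. Add the
interaction with lower index $p$, set $\{a,a'\}$, and
$C=\xi_a^2+\xi_a\xi_{a'}+\xi_{a'}^2$. The zero set of $C$ is the union of the
line
\[\xi_a=s,\qquad\xi_{a'}=\epsilon s,\qquad\xi_a+\xi_{a'}=-\epsilon^2s\]
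and its conjugate. Since $6$ divides $N$, the polynomial $G_{p,\{a,a'\}}$
vanishes there, so $C$ divides it. The new condition is
$Q_p(-\epsilon^2s)=Q_a(s)+Q_{a'}(\epsilon s)$. Now impose $Q_a=f_i$ and
$Q_{a'}=f_i$ by substitutions. The condition turns into \eqref{eq:three}.

\emph{Completion.} Tie a new lower index to each upper index outside $Z$. If
necessary, tie further new lower indices to $o$, so that $Z$ has at least four
elements, not all of one degree. Finally add $y$, with $\omega_y=s^N$, and its
interaction. By Lemma~\ref{lem:anchor}(1) this adds only the condition
$Q_y=0$. The result is a network. All $Q_i$ are determined by
$f_1,\dots,f_n$, and these are subject exactly to the given equations.

The parameter enters only through steps with $\gamma=cs^k$. For $c\ge2$ these
steps are allowed, and the degrees do not depend on $c$. Each $C$ used with
$|A|=2$ is monic in one variable, so $B$ has coefficients in $\Q[c]$.
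\end{proof}

\subsection{Counter machines}
A \emph{two-counter machine} has two counters with values in
$\N=\{0,1,2,\dotsc\}$ and a finite set of states. One state $q_0$ is initial,
and some states are terminal. Each nonterminal state tests one of the counters
and has two \emph{branches}. The positive branch is taken if that counter is
positive, and begins by subtracting $1$ from it. Otherwise the zero branch is
taken. Each branch adds fixed nonnegative integers to the counters and leads to
a fixed state. Some branches are \emph{marked}.

A \emph{configuration} consists of a state and the values of the counters. For
$X\ge1$, \emph{the run of $X$} is the sequence of configurations starting from
$(q_0,X,0)$. If it is finite, let $\mu(X)$ be the number of steps in it that
follow a marked branch.

\begin{lemma}\label{lem:mach}
Let $\phi$ be a partial recursive function on $\N$ with positive values. One
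can effectively construct a two-counter machine and an even number $\Lambda$
such that the following holds.
\begin{enumerate}
\item A configuration occurs in at most one run, and at most once.
\item The run of $X$ is finite with $\mu(X)>0$ if and only if $X=2^am'$, where
$m'$ is coprime to $\Lambda$ and $\phi(a)$ is defined. In this case
$\mu(X)=\phi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every partial recursive function is computed by a register machine with two
kinds of instructions: ``add $1$ to a register'' and ``subtract $1$ from a
register if it is positive, otherwise jump'' \cite[Chapter~11]{Minsky}. The
input is placed in the first register, and the others start at $0$. Take such a
machine for $\phi$, append a loop that empties the output register, and mark
the subtracting transition of this loop. On input $a$ the machine stops exactly
when $\phi(a)$ is defined, and it then makes $\phi(a)$ marked transitions.

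Assign distinct primes $l_1=2,l_2,\dotsc$ to the registers and further distinct
primes $h_\tau$ to the transitions $\tau$. Let $\Lambda$ be the product of all
these primes. We store the registers in one integer $X$, the $i$-th register
being the exponent of $l_i$ in $X$. A transition $\tau$ multiplies $X$ by
$\theta=h_\tau l_i$, $h_\tau/l_i$, or $h_\tau$, according as it adds to the
$i$-th register, subtracts from it, or jumps. Add a new initial state, which
has $\theta=1$. It passes to the old initial state if $X$ is coprime to
$\Lambda/2$, and to a new terminal state otherwise.

We obtain a machine acting on pairs $(q,X)$. The next state $q'$ and the factor
$\theta$ depend only on $q$ and on the remainder $r$ of $X$ modulo $\Lambda$.
The numbers $\theta\Lambda$ and $\theta r$ are integers. This machine has
property (2). It also has property (1). This is clear for the two new states.
In any other state the exponent of $h_\tau$ in $X$ is the number of times
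$\tau$ has been used, and these numbers determine both the time and the initial
value of $X$.

It remains to pass to two counters $X'$ and $Y$. Use states $\langle
q,r\rangle$ and $[q,r]$, $0\le r<\Lambda$, and represent $(q,X)$ by
$(\langle q,0\rangle,X,0)$. The state $\langle q,0\rangle$ is initial or
terminal when $q$ is. For a nonterminal $q$ the branches are as follows.
\begin{itemize}
\item The state $\langle q,r\rangle$ tests $X'$. The positive branch leads to
$\langle q,r+1\rangle$ if $r<\Lambda-1$. If $r=\Lambda-1$, it adds $1$ to $Y$
and leads to $\langle q,0\rangle$. The zero branch leads to $[q,r]$.
\item The state $[q,r]$ tests $Y$. The positive branch adds $\theta\Lambda$ to
$X'$ and returns to $[q,r]$. The zero branch adds $\theta r$ to $X'$ and leads
to $\langle q',0\rangle$. It is marked if the simulated transition is.
\end{itemize}
These branches take $(\langle q,0\rangle,X,0)$ to
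$(\langle q',0\rangle,\theta X,0)$. Along the way, $X=X'+r+\Lambda Y$ in the
states $\langle q,r\rangle$, and $X=X'/\theta+r+\Lambda Y$ in the state
$[q,r]$. So each configuration determines the simulated pair $(q,X)$, and no
configuration repeats within one simulated step. Both properties are therefore
preserved.
\end{proof}

\subsection{The equations of a machine}
Fix a machine with property (1) of Lemma~\ref{lem:mach}. Every even number $e>0$
not divisible by $3$ is uniquely written as $e=2^Xm$, with $X\ge1$ and $m$
coprime to $6$. Let $E_c$ be the set of those $e$ for which the run of $X$ is
finite and
\begin{equation}\label{eq:ampl}
c^e=2^{\mu(X)}.
\end{equation}

\begin{proposition}\label{prop:eqs}
One can effectively construct a system of equations \eqref{eq:lin},
\eqref{eq:three}, with a parameter $c$ and a distinguished unknown $g$, such
that taking the component $g$ is an isomorphism of its space of solutions onto
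the linear span of the monomials $s^e$, $e\in E_c$.
\end{proposition}

\begin{proof}
Require $g$ to be even and to satisfy \eqref{eq:three}. We first describe a
system $T_w(g)$ that depends on an integer $w\ge1$. Its unknowns are
polynomials $f_q$ and $f_\tau$, one for each state $q$ and each branch $\tau$.

Let $q$ be a nonterminal state with positive branch $\tau_+$ and zero branch
$\tau_0$. Put $\pi=2$ or $3$ according as $q$ tests the first or the second
counter. We require that no exponent of $f_{\tau_0}$ be divisible by $\pi$ and
that
\[f_q(s)=f_{\tau_+}(s^\pi)+f_{\tau_0}(s).\]
These conditions determine $f_{\tau_+}$ and $f_{\tau_0}$ from $f_q$. For a
branch $\tau$ that adds $i$ and $j$ to the counters, put
$m_\tau=5\cdot2^i3^j$. Put $w_\tau=w$ if $\tau$ is marked and $w_\tau=1$
otherwise. For every state $q$ we require
\[f_q(s)=\delta_{q,q_0}\,g(s)+\sum_{\tau\text{ leading to }q}
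w_\tau f_\tau(s^{m_\tau}).\]

For the vector $f=(f_q)$ the system takes the form $f=\iota g+Mf$, where
$\iota$ places a polynomial at the state $q_0$. The linear operator $M$ acts on
a monomial $s^n$ placed at a state as follows. If the state is terminal, the
result is zero. Otherwise $M$ performs one step of the machine, the counters
being the exponents of $2$ and $3$ in $n$. It also multiplies $n$ by $5$ and
multiplies the coefficient by $w_\tau$.

All exponents in $M^kf$ are divisible by $5^k$. Hence any solution coincides,
coefficient by coefficient, with $\sum_{k\ge0}M^k\iota g$. Conversely, this sum
is a solution whenever it has finitely many terms.

Let $e=2^Xm$, and let $(q_k,X_k,Y_k)$ be the run of $X$. As long as the run
lasts, $M^k\iota s^e$ is a nonzero multiple of the monomial with exponent
$2^{X_k}3^{Y_k}5^km$, placed at $q_k$. By property (1), this placed monomial
determines $X$ and $k$, and then $m$. So no cancellation occurs in the sum. It
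follows that $T_w(g)$ is solvable if and only if the run of $X$ is finite for
every exponent $e$ of $g=\sum g_es^e$, and the solution is then unique. In this
case $e$ contributes one monomial at a terminal state, with coefficient
$w^{\mu(X)}g_e$.

Now take the systems $T_2(g(s))$ and $T_1(g(cs))$, with separate unknowns, and
require that their unknowns $f_q$ agree at every terminal state $q$. This means
that $2^{\mu(X)}g_e=c^eg_e$ for all $e$, which is the assertion.
\end{proof}

\section{Applications to testing integrability}\label{sec:appl}

\subsection{Main theorem}
For $R\subset\N\times\N$ put $R_j=\{k\mid(j,k)\in R\}$, and let
$c_j=2^{2^j}$.

\begin{theorem}\label{thm:main}
From a recursively enumerable relation $R\subset\N\times\N$ one can effectively
construct a differential polynomial $H_c$ in one space variable, with
coefficients in $\Q[c]$ and not involving $x,t$, such that the Hamiltonian
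system
\[\mathcal{H}_c\colon\qquad
u_t=\frac{\delta H_c}{\delta v},\quad v_t=-\frac{\delta H_c}{\delta u}\]
has the following properties.
\begin{enumerate}
\item Its number of components and its order are the same for all $c\ge2$.
\item For $c=c_j$, the space of its higher conservation laws has a basis
$\rho_k$, $k\in R_j$, consisting of polynomial densities in involution.
\item The symmetries corresponding to the $\rho_k$ commute and form a basis of
the space of its higher symmetries. Their orders are unbounded if $R_j$ is
infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Define a partial recursive function by
\[\phi(a)=2^{2^a+j}\qquad\text{if }a=2^j(2k+1)\text{ with }(j,k)\in R,\]
and leave it undefined otherwise. Apply to it Lemma~\ref{lem:mach},
Proposition~\ref{prop:eqs}, and Proposition~\ref{prop:real} in turn. We obtain
a network $\E_c$ whose space $\Sol$ is isomorphic to the span of the monomials
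$s^e$, $e\in E_c$. Let $\mathcal{H}_c$ be its cotangent equation. Statement (1)
follows from Proposition~\ref{prop:real}.

Let us find $E_c$ for $c=c_j$. Suppose that $e=2^Xm\in E_c$. Condition
\eqref{eq:ampl} reads $\mu(X)=2^je$, so $\mu(X)>0$. By Lemma~\ref{lem:mach}(2),
we have $X=2^am'$ and $a=2^{j'}(2k+1)$ with $(j',k)\in R$, and
\[2^{j+X}m=2^{2^a+j'}.\]
Since $m$ is odd, $m=1$ and $2^a(m'-1)=j'-j$. As $m'\ge1$ and $j'<2^a$, it
follows that $m'=1$ and $j'=j$. Conversely, these values satisfy
\eqref{eq:ampl}. Thus
\[E_{c_j}=\bigl\{\,2^{2^a}\bigm|a=2^j(2k+1),\ k\in R_j\,\bigr\}.\]
Theorem~\ref{thm:net} now gives the two bases and the commutativity. The
symmetry corresponding to $s^e$ has a component $D^eu^i$, where $i$ is the
index carrying the unknown $g$. So its order is at least $e$.
\end{proof}

\subsection{Example: The conjecture of Fokas}
Take $R=\{(j,k)\mid k<j\}$. Then $R_j$ has exactly $j$ elements, and we obtain
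the following.

\begin{corollary}
There exist numbers $m$ and $N$ such that, for every $j\in\N$, some polynomial
Hamiltonian evolution system with $m$ components, of order $N$, and with
rational coefficients has exactly $j$ independent higher symmetries and exactly
$j$ independent higher conservation laws.
\end{corollary}

Therefore no function of the number of components and the order can bound the
number of higher symmetries of a nonintegrable system.

\subsection{Example: Decision problems}
Let $K\subset\N$ be recursively enumerable and not recursive, and take
$R=K\times\N$. For $j\in K$ the system $\mathcal{H}_{c_j}$ has an infinite
commuting hierarchy of higher symmetries and conservation laws. For $j\notin K$
it has no higher symmetry and no higher conservation law. So the following
holds for any notion of integrability lying between these extremes.

\begin{corollary}
Let a property of polynomial Hamiltonian evolution systems with rational
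coefficients hold for all systems with an infinite commuting hierarchy of
higher symmetries and conservation laws, and fail for all systems without
higher symmetries. Then no algorithm decides this property, even within one
fixed one-parameter family. In particular, it is undecidable whether a system
has a higher symmetry, whether it has a higher conservation law, and whether it
is integrable.
\end{corollary}

Finally, let $W_j$ be the standard enumeration of the recursively enumerable
sets, and take $R=\{(j,k)\mid k\in W_j\}$. The system $\mathcal{H}_{c_j}$ is
integrable if and only if $W_j$ is infinite. The set of such $j$ is
$\Pi_2$-complete \cite{Rogers}, and we arrive at a stronger statement.

\begin{corollary}
The set of integrable polynomial evolution systems with rational coefficients
is $\Pi_2$-hard. Neither this set nor its complement is recursively enumerable.
\end{corollary}

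Integrability is usually proved by exhibiting a finite object, such as a
recursion operator or a master symmetry. By the last corollary, any kind of
finite certificate that implies integrability and can be checked by an
algorithm must miss some integrable system. The same is true of certificates of
nonintegrability.

\begin{remark}
Our systems have many components, and their equations have different orders.
This is used in \eqref{eq:step} with $k\ge2$. The theorem says nothing about
scalar equations, or about systems whose leading matrix is invertible with
distinct eigenvalues. For these classes we leave both questions of the
Introduction open.
\end{remark}

\end{document}
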